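# Orbifold Gromov–Witten invariants of blowups do not converge to logarithmic invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battistella, Nabijou and Ranganathan conjectured that, in every genus, the logarithmic Gromov–Witten invariants of a simple normal crossings pair equal the constant-term orbifold invariants of a sufficiently fine blowup. We disprove this in every positive genus, already for toric surfaces with primary insertions. We also show that the orbifold invariants need not stabilise. For a threefold pair we compute a genus one invariant on every blowup and prove that it tends to infinity.

## 1. Introduction

### 1.1. The problem and previous results

We work over $\mathbb C$. Let $(X,D)$ be a smooth projective variety with a simple normal crossings (snc) divisor. A *blowup* $\pi:Y\to X$ means an iterated blowup of strata, with reduced boundary $D_Y=\sum_\rho D_\rho$.

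Fix a genus, a curve class, contact orders and insertions. These define a logarithmic invariant $N^{\log}$ [GS]. They also lift canonically to $Y$ and define an invariant of the stack $\mathcal Y$ obtained by taking an $r_\rho$-th root of each $D_\rho$. Tseng and You [TY2] proved that this invariant is a polynomial in the $r_\rho$ when these are large and pairwise coprime. Write $N^{\rm orb}(Y)$ for its constant term.

There are two main comparison theorems.

* If $D$ is smooth, then $N^{\rm orb}(X)=N^{\log}$. This is due to Abramovich–Cadman–Wise [ACW] in genus zero and to Tseng–You [TY1] in all genera.
* In genus zero, $N^{\rm orb}(Y)=N^{\log}$ for all sufficiently fine $Y$, by Battistella–Nabijou–Ranganathan [BNR]. Blowing up is necessary [NR].

Their proposed common generalisation is the following.

**Conjecture W** [BNR]. *For all numerical data, in arbitrary genus, there is a blowup $Y\to X$ whose constant-term orbifold invariants agree with the logarithmic invariants of $(X,D)$.*

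Later work treats negative contact orders and wall structures in genus zero [BNR2, J], and smooth divisors in positive genus [C, W]. To my knowledge, both the conjecture and the weaker statement that $N^{\rm orb}(Y)$ stabilises have remained open in every positive genus.

### 1.2. New results

**Theorem A.** *Conjecture W is false in every genus $g\ge1$. More precisely:*

1. *Let $S$ be a smooth projective toric surface with toric boundary $D=\sum D_i$, and let $\beta$ be an ample class of arithmetic genus $g\geq 1$. Take $\beta\cdot D_i$ markings of contact order one with $D_i$, each with the point class of $D_i$ inserted. Take $g-1$ interior markings, each with the point class of $S$ inserted. Then, in genus $g$,*
$$N^{\log}=0,\qquad N^{\rm orb}(Y)=1\ \text{ for every blowup }Y\to S .$$
2. *For each $g\geq1$ the same equalities hold for some surface pair and numerical data with no markings. In these examples the logarithmic moduli space is empty.*

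The class $(2,g+1)$ on $\mathbb P^1\times\mathbb P^1$ realises each genus. The simplest example is plane cubics through nine points on the coordinate triangle.

**Theorem B.** *There is an snc threefold $(X,D_X)$ with unmarked genus one numerical data of virtual dimension zero such that $N^{\log}=0$ and $N^{\rm orb}(Y)\to+\infty$. Precisely, for every blowup $Y_0$ and every $k$ there is a further blowup $Y_1\to Y_0$ such that $N^{\rm orb}(Y)\ge k$ for all blowups $Y$ dominating $Y_1$.*

So no cofinal system of blowups stabilises, and the conjecture cannot be repaired by taking a limit. Theorem 4.1 gives an exact formula for $N^{\rm orb}(Y)$ on every blowup.

We make no claim about variants of the conjecture with a $\lambda_g$ insertion. Our results also do not contradict the expected equality of orbifold and *naive* invariants discussed in [C].

### 1.3. Method

The guiding idea is that of Molcho and Ranganathan [MR], which builds on [HPS, NR]. Imposing tangency conditions one divisor at a time gives an ordinary intersection, whereas the logarithmic theory intersects strict transforms. The difference is supported on the boundary and can be computed from monomial data.

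We choose situations in which the logarithmic intersection is empty, so that the orbifold invariant consists entirely of this correction. In [MR] the correction is removed by blowing up the moduli space. We compute what happens to it when only the target is blown up. For surfaces it is the multiplicity of a binomial system and does not change. For our threefold it is a sum of positive terms indexed by closed paths in the dual complex.

## 2. Twisted maps to root stacks

Fix an snc pair $(Y,D_Y)$ and numerical data with curve class $\beta_Y$. Choose a divisor $A$ such that all $A\pm D_\rho$ are ample, and put $b=A\cdot\beta_Y$. For a stable map of class $\beta_Y$, the absolute values of the degrees of $D_\rho$ on its components sum to at most $b$.

We take the $r_\rho$ to be distinct primes larger than $4b$. Our answers will be independent of these primes. Such tuples are Zariski dense, so the answers equal the constant terms. We use the moduli spaces of [AGV], in which marking gerbes are not trivialised.

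Let $f:\mathcal C\to\mathcal Y$ be a twisted stable map with coarse map $\bar f:C\to Y$. It carries line bundles with sections $(L_\rho,s_\rho)$ whose $r_\rho$-th powers are the pullbacks of $\mathcal O(D_\rho)$ with its canonical section.

A *flag* $F$ is a marking or a branch at a node. Let $a_\rho(F)\in\mathbb Z/r_\rho$ be $r_\rho$ times the age of $L_\rho$ at $F$. These *slopes* satisfy the following standard relations modulo $r_\rho$ [ACW].

* **(S1)** The two flags at a node have opposite slopes. At a marking, the slope is the contact order.
* **(S2)** On a component not mapped into $D_\rho$, the order of $\bar f^*D_\rho$ is $a_\rho(F)$ at each flag $F$, and zero elsewhere.
* **(S3)** On every component, $\sum_F a_\rho(F)$ is the degree of $\bar f^*D_\rho$.

A logarithmic stable map has integer slopes satisfying (S1)–(S3) exactly [GS, §1.4]. Part (a) of the next lemma is Gathmann's numerical condition [G].

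**Lemma 2.1.** (a) *For a twisted or logarithmic stable map, let $Z$ be a connected component of $\bar f^{-1}(D_\rho)$. Then*
$$\deg(\bar f^*D_\rho|_Z)+\sum \operatorname{ord}(\bar f^*D_\rho)=\text{total contact order with }D_\rho\text{ of the markings in }Z,$$
*where the sum is over branches that meet $Z$ and are not contained in it.*

(b) *If every such $Z$ is a point or has a tree as dual graph, the slopes of a twisted map lift to integers of absolute value at most $2b$ that satisfy (S1)–(S3) exactly.*

*Proof.* (a) Sum (S3) over the components of $Z$ and use (S1) and (S2). If $Z$ is a point, use (S1) and (S2) alone. In the twisted case this gives a congruence between integers of absolute value at most $b$, hence an equality.

(b) Only slopes at nodes internal to some $Z$ remain to be defined. Define each by summing (S3) over the part of $Z$ on one side of the node. By (a), the two sides give opposite integers. ∎

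The *mass* of a finite groupoid is $\sum1/|\mathrm{Aut}|$, summed over isomorphism classes.

**Lemma 2.2.** *Let $\bar f$ be a stable map with integer slopes satisfying (S1)–(S3). Suppose each connected component $Z$ of each $\bar f^{-1}(D_\rho)$ is a tree of rational curves attached to the rest of $C$ at $k(Z)\ge1$ nodes. For a node $e$, let $t_e$ be the product of the $r_\rho$ with $a_\rho(e)\ne0$. Then the twisted stable maps with coarse map isomorphic to $\bar f$ have node orders $t_e$ and total mass*
$$\frac{\prod_{\rho,Z}r_\rho^{\,k(Z)-1}}{|\mathrm{Aut}\,\bar f|\,\prod_e t_e}.$$

*Proof.* The slopes are unique because each $Z$ is a tree. Representability then forces the node orders. The twisted curve is therefore determined, and its automorphism group over $C$ is $\prod_e\mu_{t_e}$ [ACV, §7.1].

A root of the pair defining $\bar f^*D_\rho$ is unique away from its zero locus. A small analytic neighbourhood of $Z$ consists of $Z$ and $k(Z)$ discs. On it, line bundles are determined by degrees and ages, and units have $r_\rho$-th roots. By (S3) there is exactly one root line bundle with the required ages, and its automorphism group is $\mu_{r_\rho}$. The root of the section can be chosen in $r_\rho$ ways on each disc. This gives $r_\rho^{k(Z)-1}$ roots, none of which has nontrivial automorphisms. ∎

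We also need the deformations of such a pair. Let $\mathcal P$ be a smooth rational component of a twisted curve, whose only stacky points are its $k\ge1$ nodes. Write deformations of the curve in plumbing form $z_ew_e=\tau_e$, where $z_e^{t_e}$ is a local coordinate on the coarse space of $\mathcal P$.

Fix integers $0<\alpha_e<t_e$. Say that $(L,s)$ has *type $\alpha$* if $\deg L|_{\mathcal P}=-\sum\alpha_e/t_e$ and $s$ vanishes identically on $\mathcal P$, to order $\alpha_e$ in $w_e$ on the other branch at $e$, and nowhere else.

**Lemma 2.3.** *Fix a deformation of the curve over an Artinian local $\mathbb C$-algebra $(\Lambda,\mathfrak m)$. Pairs whose closed fibre has type $\alpha$ have no nontrivial automorphisms, and are classified by*
$$\{(c_e)\in(\Lambda^\times)^k:\ c_e\tau_e^{\alpha_e}\text{ is independent of }e\}\,/\,\Lambda^\times .$$
*In suitable trivialisations, $s=c_ew_e^{\alpha_e}$ near $e$, and $s=c_e\tau_e^{\alpha_e}$ along the rest of $\mathcal P$.*

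*Proof.* The section trivialises $L$ away from $\mathcal P$, so we work on a neighbourhood $W$ whose closed fibre is $\mathcal P$ with $k$ discs attached. This fibre has $H^1(\mathcal O)=0$. Hence functions on it lift to $W$, and $L|_W$ is determined by its degree and ages.

We may therefore choose generators $\epsilon$ on $\mathcal P$ minus the nodes and $\epsilon_e$ near $e$, with $\epsilon_e=z_e^{\alpha_e}\epsilon$. Near a node, dropping the index $e$, we have uniquely
$$s=\big(w^{\alpha}P(w^t)+z^{t-\alpha}Q(z^t)\big)\epsilon_e ,$$
where $P$ is a unit and $Q\equiv0 \bmod \mathfrak m$.

We can make every $P$ constant by multiplying by a unit on $W$. On the closed fibre, use the unit equal to $1$ on $\mathcal P$ and to $P(0)/P$ on each disc. If the $P$ are constant modulo $\mathfrak m^j$ with $j\geq1$, multiply by $1-\psi$, where $\psi\in\mathfrak m^j\mathcal O(W)$ reduces modulo $\mathfrak m^{j+1}$ to $0$ on $\mathcal P$ and to $P/P(0)-1$ on each disc.

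Now $P=c_e$, so $s/\epsilon=c_e\tau_e^{\alpha_e}+z^tQ(z^t)$ extends across every node to a function on $\mathbb P^1_\Lambda$. It is therefore constant. Thus $Q=0$, and $c_e\tau_e^{\alpha_e}$ is independent of $e$. Conversely, such $c_e$ define a pair.

Finally, suppose a unit on $W$ carries the section with constants $c$ to the one with constants $c'$. Write it near $e$ as $U(w^t)+z^tV(z^t)$. Comparing coefficients gives $U=c'_e/c_e$. So the unit is also regular on $\mathbb P^1_\Lambda$, and is constant. ∎

## 3. Surfaces

### 3.1. Rigid configurations

A *rigid configuration* consists of the following data:

* a smooth projective rational surface $S$ and an snc cycle $D=\sum D_i$ of at least three smooth rational curves;
* a smooth curve $R$, possibly empty or disconnected, such that $B=D+R$ is a connected snc divisor, with class $\beta$ and arithmetic genus $g$;
* distinct smooth points $q_1,\dots,q_n$ of $B$, exactly $\beta\cdot D_i$ of which lie on $D_i$.

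Let $n_R$ be the number of these points on $R$. We require:

1. $B$ is the only member of $|B|$ containing all the $q_j$;
2. $n_R=g-1-(K_S+D)\cdot\beta$;
3. $\mathcal O_D\big(B-\sum_{q_j\in D}q_j\big)$ is nontrivial.

Consider genus $g$ maps of class $\beta$ whose $j$-th marking has contact order one with $D_i$ if $q_j\in D_i$, and zero otherwise. Constrain this marking to map to $q_j$. The constraints have codimension $n+n_R$, which equals the virtual dimension by (2). On a blowup $\pi:Y\to S$, the lifted data have class $\pi^*\beta$ and the same markings.

**Theorem 3.1.** *For a rigid configuration, no logarithmic stable map satisfies the constraints, and $N^{\rm orb}(Y)=1$ for every blowup $Y$.*

*Proof of Theorem A from Theorem 3.1.* In the toric situation, Riemann–Roch and Kodaira vanishing give $h^0(K_S+\beta)=g>0$. So $K_S+\beta$ could be negative on $D_i$ only if $D_i^2<0$. But in that case
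$$(K_S+\beta)\cdot D_i=\beta\cdot D_i-2-D_i^2\ge0 .$$
Thus $K_S+\beta$ is nef, hence base point free. Let $R$ be a general member.

Choose the boundary points so that (3) holds. This is possible because moving one point changes the line bundle in $\mathrm{Pic}^0(D)=\mathbb G_m$. A nontrivial line bundle of multidegree zero on $D$ has no sections, so every member of $|\beta|$ through these points contains $D$. Choose $g-1$ points of $R\setminus D$ that single out $R$ in $|K_S+\beta|$. This gives a rigid configuration and proves part 1.

For part 2, blow up all the $q_j$ and take the strict transforms of $D$ and $R$. The result is a rigid configuration with $n=0$. ∎

### 3.2. The underlying curves

The next lemma will also be used for the threefold.

**Lemma 3.2.** *Let $(Y,D_Y)$ be an snc pair with a morphism $\varphi:Y\to S$ such that $\varphi^{-1}(D)=D_Y$ as sets. Let $\bar f:C\to Y$ underlie a twisted or logarithmic stable map of genus $g$. Suppose $h=\varphi\bar f$ has class $\beta$ and sends the markings to the $q_j$.*

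*Then $h_*[C]=B$, and each component of $B$ is the isomorphic image of one component of $C$. Each nonempty fibre of $h$ is a point or a connected tree of rational curves.*

*Proof.* The first two claims follow from (1) and the smoothness of the components of $B$. Write $C_i$ for the component over $D_i$. Fibres over smooth points of $B$ are connected because $C$ is.

Every node $x$ of $B$ lies on some $D_i$. Let $Z$ be the connected component of $h^{-1}(x)$ meeting the component of $C$ over the other branch at $x$. Suppose $Z$ misses $C_i$. Then $Z$ is a connected component of $h^{-1}(D_i)$ and contains no markings.

Write $\varphi^*D_i=\sum b_\rho D_\rho$. Add the identities of Lemma 2.1(a), with coefficients $b_\rho$, over all connected components of the $\bar f^{-1}(D_\rho)$ inside $Z$. The left side is $\deg(h^*D_i|_Z)+1=1$ and the right side is $0$. This is a contradiction, so all fibres are connected.

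It follows that $g=p_a(B)+\sum p_a(Z)$, summed over the one-dimensional fibres $Z$. Since $p_a(B)=g$, every such fibre has genus zero. ∎

**There are no logarithmic maps.** Apply the lemma with $Y=S$. A contracted tree would carry at most two attaching points and markings in total, so stability gives $C=B$.

A logarithmic enhancement gives a piecewise linear function $\phi_i$ on the dual graph for each $D_i$, with values in the characteristic monoid of the base. This function vanishes at all vertices except $D_i$. It has slope one along each edge directed into that vertex, and along each leg at that vertex. Hence all edges have the same length $\ell$, and $\phi_i(D_i)=\ell$.

Consider the section $\sum\phi_i-\ell$ of $\overline M_C^{\rm gp}$. Along the subcurve $D$, including its nodes, this section is zero except at the $q_j$ and at $R\cap D$. Its outgoing slopes at those points are $+1$ and $-1$ respectively. The associated line bundle therefore restricts to $\mathcal O_D(\sum_{q_j\in D}q_j-R)$. Since $\ell$ is pulled back from the base point, it also restricts to $\mathcal O_D(D)$. This contradicts (3).

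**The twisted maps.** Fix a blowup $Y$ and write $\pi^*D=\sum m_\rho D_\rho$. Let $M$ be the stack of twisted stable maps satisfying the constraints. We call the nodes of a boundary cycle its *corners*.

**Lemma 3.3.** *All points of $M$ have the same coarse map $\bar f_0$. Its source is the union of $R$ and a cycle of rational curves $C_\rho$. Each $C_\rho\to D_\rho$ has degree $m_\rho$ and is totally ramified over the two corners.*

*Proof.* By Lemma 3.2, each $\bar f^{-1}(D_\rho)$ lies in a tree $h^{-1}(D_i)$, so integer slopes exist. By stability, $h$ contracts curves only over corners. Also $\bar f_*[C]=\pi^*B$, because the difference is exceptional and numerically trivial.

Let $Z$ be the fibre over $D_i\cap D_{i+1}$. Let $v_\rho\in\mathbb Z^2$ record the multiplicities of $D_\rho$ in $\pi^*D_i$ and $\pi^*D_{i+1}$. For flags over this corner put $a(F)=\sum_\rho a_\rho(F)v_\rho$. By (S3), these vectors sum to zero on each component of $Z$.

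Suppose a component of $Z$ has only one flag $F$. Then $a(F)=0$. The $v_\rho$ of the divisors through a point over the corner are independent, so every $a_\rho(F)$ vanishes. The component then has degree zero on every $D_\rho$. It is therefore contracted by $\bar f$, contrary to stability.

So $Z$ is a point or a chain from $C_i$ to $C_{i+1}$, and $a$ is constant along it. Applying (S2) at the two ends gives $a=(-1,1)$. By stability, each component of the chain covers an exceptional curve $D_\rho$. By (S2), it is totally ramified over both corners, of degree $|\det(a,v_\rho)|=m_\rho$. Since $\bar f_*[C]=\pi^*B$, each exceptional curve occurs exactly once. ∎

Conversely, $\bar f_0$ has integer slopes. Indeed, (S3) on $C_\rho$ says that $\pi^*B\cdot D_\rho$ is the number of markings on $C_\rho$.

Let $k_\rho$ be the number of nodes on $C_\rho$. Then $t_e=\prod_{\rho:\,e\in C_\rho}r_\rho$, so $\prod_e t_e=\prod_\rho r_\rho^{k_\rho}$. Also $|\mathrm{Aut}\,\bar f_0|=\prod m_\rho$. By Lemma 2.2, $M$ is zero-dimensional, of mass
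$$\prod_\rho (r_\rho m_\rho)^{-1}.\tag{3.1}$$
Since $M$ has the expected dimension, its virtual class is its fundamental class. Theorem 3.1 now follows from (3.1) and the next proposition.

### 3.3. The multiplicity

**Proposition 3.4.** *The deformation ring of each point $f$ of $M$ has length $\prod_\rho r_\rho m_\rho$.*

*Proof.* **Step 1: equations.** At a relative marking, the relevant $s_\rho$ vanishes along the marking gerbe in every deformation, because the age is $1/r_\rho$. Divide the pair by the canonical pair of that gerbe. After doing this at all markings we may forget their stack structure, and Lemma 2.3 applies to $C_\rho$.

Give the components of $R$ multiplicity $1$. If a node $e$ joins $C_\rho$ to a component of multiplicity $m'$, the exponent in Lemma 2.3 is $\alpha_{\rho,e}=t_em'/r_\rho$. Deformations of the curve and all its pairs are thus cut out by the binomials
$$c_{\rho,e}\tau_e^{\alpha_{\rho,e}}-c_{\rho,e'}\tau_{e'}^{\alpha_{\rho,e'}}\qquad(e,e'\in C_\rho),\tag{3.2}$$
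of which we need $k_\rho-1$ for each $\rho$. The number $E=\sum(k_\rho-1)$ of binomials equals the number of nodes. It also equals the number of free parameters $c$.

Rigidify the source by adding auxiliary markings, each constrained to a fixed local curve transverse to the image. This does not change the deformation ring. Let $n'$ be the total number of markings.

The map from $\mathcal Y$ to $\prod_\rho[\mathbb A^1/\mathbb G_m]$ given by the root pairs is smooth. Its relative tangent bundle is the pullback of $T_Y(-\log D_Y)$. Lifting from the pairs to a map therefore adds $h^0$ variables and $h^1$ equations, where
$$h^0-h^1=2(1-g)-(K_S+D)\cdot\beta .$$
The constraints at the markings add $n'+n_R$ equations.

The deformation ring is thus the quotient of $\mathbb C[[\tau,\eta]]$ by (3.2) and further equations $G$. There are $3g-3+n'+h^0$ variables $\eta$ and $h^1+n'+n_R$ equations $G$. By (2), these two numbers agree.

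**Step 2: eliminating $\eta$.** We claim that a first-order deformation in $M$ with $\tau=0$ is trivial. By Lemma 2.3, each $C_\rho$ still maps into $D_\rho$ and is still totally ramified over the corners. The curve $R$ deforms to some $R_\varepsilon$, and $D+R_\varepsilon$ is a first-order deformation of $B$ through the $q_j$. Since $H^1(\mathcal O_S)=0$, condition (1) gives $R_\varepsilon=R$. So the coarse map is undeformed. It determines the $c_{\rho,e}^{r_\rho}$ up to a common scalar for each $\rho$, so the roots are undeformed too.

The binomials vanish identically when $\tau=0$. Hence the claim says that $\partial G/\partial\eta$ is invertible at the origin. We may therefore solve for $\eta$. This leaves the $E$ equations (3.2) in the $E$ variables $\tau_e$, with the $c_{\rho,e}$ now units in $\mathbb C[[\tau]]$.

If $e$ joins components of multiplicities $m$ and $m'$, give $\tau_e$ the weight $\omega_e=1/(t_emm')$. Every monomial $\tau_e^{\alpha_{\rho,e}}$ then has weight $1/(r_\rho m_\rho)$. The initial forms of (3.2) are obtained by replacing each $c_{\rho,e}$ by $c_{\rho,e}(0)$.

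**Step 3: the initial forms vanish simultaneously only at the origin.** Suppose $\tau^0\ne0$ is a common zero. Since the cycle is connected and contains every node, all coordinates of $\tau^0$ are nonzero.

Choose a positive integer $H$ with all $H\omega_e$ integral, and smooth the curve by $\tau_e=\tau_e^0\lambda^{H\omega_e}$. The formulas of Lemma 2.3, with the constants $c_{\rho,e}(0)$, extend all the pairs over this smoothing. With the markings divided out as in Step 1, consider
$$\lambda^{-H}\prod_\rho s_\rho^{\,r_\rho m_\rho}.$$
This section is invertible along each $C_\rho$ away from the nodes. At a node of the cycle it is a unit times $(z_ew_e)^{t_emm'}/\lambda^H$, so it is invertible there too. At a node on $R$ it is a unit times $z_e^{-t_e}$, where $z_e$ is the coordinate on the cycle.

Restrict it to the cycle $C_D=\bigcup C_\rho$ in the closed fibre. We obtain a meromorphic section of $h^*\mathcal O_D(D-\sum_{q_j\in D} q_j)$ with simple poles at $R\cap D$ and no other zeros or poles. So the line bundle in (3) pulls back to the trivial bundle on $C_D$. Since $h_*\mathcal O_{C_D}=\mathcal O_D$, it is itself trivial. This contradicts (3).

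**Step 4: the length.** When the weighted initial forms of $E$ equations in $E$ variables have an isolated common zero, the length is the product of their degrees divided by the product of the weights. (Scale the weights to be integers and substitute powers of new variables. This reduces to the unweighted case [F, §12.4].) Here the length is
$$\frac{\prod_e t_emm'}{\prod_\rho(r_\rho m_\rho)^{k_\rho-1}}=\frac{\prod_\rho(r_\rho m_\rho)^{k_\rho}}{\prod_\rho(r_\rho m_\rho)^{k_\rho-1}}=\prod_\rho r_\rho m_\rho .\qquad∎$$

This completes the proofs of Theorem 3.1 and Theorem A.

## 4. Divergence on a threefold

### 4.1. The pair and the formula

Let $(S,D)$ be the example of Theorem A(2) obtained from plane cubics. Thus $S$ is $\mathbb P^2$ blown up at three general points on each coordinate line, and $D=D_1+D_2+D_3$. We have $D\cdot D_j=0$ and $|D|=\{D\}$.

Let $X$ be obtained from $S\times\mathbb P^1$ by successively blowing up the strict transforms of $D_1\times0$, $D_2\times0$ and $D_3\times0$. Let $D_X$ be the reduced preimage of $D$. It is an snc divisor with six components. We take genus one, no markings, and the class of $D\times\{1\}$.

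For a blowup $Y\to X$, let $\varphi:Y\to S$ be the projection. Let $S_0$ and $S_\infty$ be the strict transforms of $S\times0$ and $S\times\infty$. These are *not* part of the boundary, and each is a blowup of $(S,D)$.

The group $\mathrm{Pic}\,Y$ is generated by $\varphi^*\mathrm{Pic}\,S$, the $D_\rho$, $S_0$ and $S_\infty$. The lifted class $\beta_Y$ is characterised by $\varphi_*\beta_Y=[D]$ and by having degree zero on the $D_\rho$, $S_0$ and $S_\infty$. Since $K_Y+D_Y=-S_0-S_\infty$, the virtual dimension is zero.

A logarithmic stable map with these data would project and stabilise to one for $(S,D)$ [AMW, Appendix B]. By Theorem 3.1 none exists, so $N^{\log}=0$.

The dual complex $\Delta$ of $D_Y$ is a triangulation of the annulus $(\mathbb R/3\mathbb Z)\times[0,1]$. We give its universal cover coordinates as follows, reading $j$ modulo $3$ in $D_j$.

* The strict transform of $D_j\times\mathbb P^1$ has vector $(j,1,0)$. The exceptional divisor of $X$ over $D_j\times 0$ has vector $(j,1,1)$.
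* Blowing up a stratum creates a vertex whose vector is the sum of the vectors of the corresponding edge or triangle.
* The vertex with vector $v_\rho=(x_\rho,y_\rho,z_\rho)$ is placed at $(x_\rho/y_\rho,\,z_\rho/y_\rho)$.

Every $y_\rho$ is positive, and the vectors of each triangle form a basis of $\mathbb Z^3$. The deck transformation is $(x,y,z)\mapsto(x+3y,y,z)$.

Put $u=(0,0,1)$. Locally over $S$, the variety $Y$ is toric with these rays, together with $u$ and $-u$ for $S_0$ and $S_\infty$. The action of $\mathbb G_m$ on $\mathbb P^1$ lifts to $Y$ and is given by the cocharacter $u$.

For $p\in\mathbb Z$, a *$p$-gallery* is a cyclic sequence of triangles of $\Delta$ such that:

* consecutive triangles share an edge $w_i$, and the vector $(1,p)$ points strictly across $w_i$ from the earlier triangle to the later one;
* the sequence goes once around the annulus.

Put $\theta_\rho=(z_\rho-px_\rho)/y_\rho$. The *height* of an edge $w=\{\rho,\rho'\}$ is $|w|=|\theta_\rho-\theta_{\rho'}|$. It does not depend on the lift of $w$ to the universal cover. The *weight* of a $p$-gallery $\gamma$ is
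$$\mathrm{wt}_p(\gamma)=\prod_i\min\Big(1,\frac{|w_i|}{|w_{i+1}|}\Big)>0 .$$

**Theorem 4.1.** *For every blowup $Y\to X$,*
$$N^{\rm orb}(Y)=2+\sum_{p\in\mathbb Z}\ \sum_{p\text{-galleries }\gamma}\mathrm{wt}_p(\gamma),$$
*and the sum is finite.*

We prove this by virtual localisation [GP, CKL] for the $\mathbb G_m$-action. Let $f$ be a twisted stable map of class $\beta_Y$. By Lemma 3.2, its image lies over $D$. Its coarse source is a cycle of rational curves with trees attached, and the cycle contains components $C_j$ mapping isomorphically to the $D_j$.

### 4.2. Maps meeting $S_0$ or $S_\infty$

The normal bundle of $S_\infty$ is trivial, and that of $S_0$ is $\varphi^*\mathcal O(-D)$. Both have degree zero on every curve over $D$. So every component of $C$ has nonnegative degree on $S_0$ and on $S_\infty$. The total degrees are zero and $C$ is connected. Hence $C$ maps into $S_0$, maps into $S_\infty$, or misses both.

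The maps into $S_0$ form a fixed locus. It is the orbifold moduli space of Theorem 3.1 for the blowup $S_0\to S$, so it is zero-dimensional of virtual degree one. Its virtual normal bundle is the cohomology of a degree zero line bundle on a genus one curve. This has rank zero and a single nonzero weight, so the locus contributes $1$.

The same holds for $S_\infty$. Together these give the term $2$.

### 4.3. The remaining fixed maps

For a curve $\Gamma\subset\varphi^{-1}(D_j)$ disjoint from $S_0\cup S_\infty$ we have
$$\sum_\rho(D_\rho\cdot\Gamma)\,v_\rho=0,\tag{4.1}$$
where the divisors meeting $\Gamma$ are lifted so that $|x_\rho/y_\rho-j|\le1$. Indeed, $x_\rho-jy_\rho$, $y_\rho$ and $z_\rho$ are the multiplicities of $D_\rho$ in $\varphi^*(D_{j+1}-D_{j-1})$, in $\varphi^*D$, and in the divisor of the coordinate on $\mathbb P^1$. Each of these has degree zero on $\Gamma$.

Let $f$ be a fixed map missing $S_0\cup S_\infty$. Each $D_\rho$ lies over some $D_j$, so Lemma 2.1(b) gives integer slopes. On the universal cover of $C$, put $a(F)=\sum a_\rho(F)v_\rho$. By (S3) and (4.1), these vectors sum to zero on every component.

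As in Lemma 3.3, a component with a single flag has degree zero on every $D_\rho$. It is also contracted by $\varphi\bar f$ and misses $S_0\cup S_\infty$. So it is contracted by $\bar f$, contrary to stability.

Therefore $C$ is a cycle, no component is contracted by $\bar f$, and $a$ is a constant vector $\nu$ in the positive direction along the cycle. The pullback of $D_{j+1}$ vanishes to order one on $C_j$, so $\nu_x-j\nu_y=1$ for all $j$. Hence
$$\nu=(1,0,p)\quad\text{for some }p\in\mathbb Z .$$

A node maps to a fixed point. The span of the cone of its stratum therefore contains $u$. It also contains $\nu$, and hence the whole plane $y=0$. Since all $y_\rho$ are positive, the cone has dimension three. Thus every node maps to the point stratum of a triangle.

Suppose the generic point of a component lay in the open stratum of a vertex $\rho$. Its image would be an orbit closure. At a node, the vanishing orders of the other two coordinates would then be proportional to their weights. This would give $\nu\in\mathrm{span}(v_\rho,u)$, which is impossible.

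So each component covers the curve stratum of an edge $w=\{\rho,\rho'\}$. This edge is interior, because the curves of boundary edges meet $S_0\cup S_\infty$. By (S2), the cover is totally ramified at both ends, its degree is
$$d_w=|\det(\nu,v_\rho,v_{\rho'})|,$$
and $\nu$ points across $w$ into the next triangle. Thus $f$ determines a $p$-gallery.

Conversely, a $p$-gallery defines a cycle of such covers. Take the coordinates of $\pm\nu$ in each triangle as slopes. Then (S1) and (S2) hold by construction. For (S3), the slopes on a component give a linear relation among the four vectors of two adjacent triangles. This relation has the same coefficients as (4.1) at the two outer vertices, so the two relations agree.

Summing (S3) shows that the map has degree zero on every $D_\rho$. The gallery crosses each segment $x/y=j$ exactly once, through an edge with $d_w=1$. So the class is $\beta_Y$. The twisted lifts of this map are finite in number, and are therefore fixed.

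### 4.4. The contribution of a gallery

The computation is an instance of orbifold localisation as in [L].

For a triangle $\sigma$ of the gallery, write $w=\{\rho_0,\rho_-\}$ for the incoming edge and $w'=\{\rho_0,\rho_+\}$ for the outgoing edge. Use the subscripts $0,\pm$ for the corresponding data. Then
$$\nu=a\,v_0+d_wv_+-d_{w'}v_-,\qquad u=u_0v_0+u_+v_++u_-v_- \tag{4.2}$$
for some integers $a,u_0,u_\pm$.

Each connected component of an $\bar f^{-1}(D_\rho)$ is a chain, and it begins at a triangle where $\rho=\rho_+$. By Lemma 2.2, the lifts of the gallery have mass
$$\prod_\sigma\frac{r_+}{d_w\,t_\sigma}.\tag{4.3}$$

For an edge $w=\{\rho,\rho'\}$ of the gallery, define $\xi_{w,\rho}$ and $\xi_{w,\rho'}$ by
$$u\equiv\xi_{w,\rho}v_\rho+\xi_{w,\rho'}v_{\rho'}\pmod{\mathbb Q\nu}.$$
Applying the linear forms $y$ and $z-px$, which vanish on $\nu$, gives
$$\xi_{w,\rho}=\frac1{y_\rho(\theta_\rho-\theta_{\rho'})}\ne0.\tag{4.4}$$

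The virtual tangent space is $\chi(\mathcal C,f^*T_{\mathcal Y})+\mathrm{Def}(\mathcal C)-\mathrm{Aut}(\mathcal C)$. On the component $\mathcal C_w$, the bundle $f^*T_{\mathcal Y}$ is an extension of $L_\rho\oplus L_{\rho'}$ by the tangent line of the stratum. We compute the terms using the normalisation sequence. Write $[\omega]$ for a line of weight $\omega$.

*Tangent lines.* On each component, the cohomology of the tangent line of the stratum is spanned by the Euler vector field. It has weight zero and cancels the infinitesimal automorphism of that component.

*Node smoothings.* The node at $\sigma$ contributes $[\ell_\sigma/t_\sigma]$, where $\ell_\sigma=u_+/d_w+u_-/d_{w'}$. The vector $u+(u_-/d_{w'})\nu$ lies in the span of $w'$, so
$$\xi_{w',+}=d_w\ell_\sigma.\tag{4.5}$$

*Normal lines.* Let $\rho\in w$, and let $a_1,a_2$ be the slopes of $L_\rho$ at the two flags of $\mathcal C_w$. The pushforward of $L_\rho$ to the coarse curve has degree $\lfloor a_1/r_\rho\rfloor+\lfloor a_2/r_\rho\rfloor$. This is minus the number of negative slopes.

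The cohomology is therefore at most one-dimensional. When nonzero, it is spanned by the monomial section or Čech cocycle with orders $a_1/r_\rho$ and $a_2/r_\rho$ at the two ends. If $\rho''$ is the third vertex of the triangle at the first end, this monomial has weight
$$\frac1{r_\rho}\Big(u_\rho-a_1\frac{u_{\rho''}}{d_w}\Big)=\frac{\xi_{w,\rho}}{r_\rho}.$$
Hence
$$\chi(\mathcal C_w,L_\rho)=\big(1-\#\{\text{negative slopes}\}\big)\,[\xi_{w,\rho}/r_\rho].$$

At $\sigma$, the slopes of $L_-$ on $\mathcal C_w$ and of $L_+$ on $\mathcal C_{w'}$ are negative. If $a\neq0$, the slope of $L_0$ is negative on exactly one component $\mathcal C_{w^*}$. Here $w^*=w$ if $a<0$, and $w^*=w'$ if $a>0$.

*Gluing terms.* At $\sigma$ we subtract the part of the tangent space of $\mathcal Y$ invariant under the stabiliser of the node. It vanishes unless $a=0$. In that case it is $[u_0/r_0]=[\xi_{w,0}/r_0]$, and we put $w^*=w$.

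By (4.4) and (4.5), the only zero weights in this list are the Euler fields and the automorphisms they cancel. So these fixed points are isolated, reduced and unobstructed in the fixed locus. By properness there are finitely many of them.

Assign each edge to the triangle it enters, and cancel the terms involving $L_-$. The virtual normal space is
$$\sum_\sigma\Big([\ell_\sigma/t_\sigma]+[\xi_{w,0}/r_0]-[\xi_{w',+}/r_+]-[\xi_{w^*,0}/r_0]\Big).$$
Multiply its inverse Euler class by (4.3) and use (4.5). The gallery contributes
$$\prod_\sigma\xi_{w^*,0}/\xi_{w,0}.$$

It remains to identify these factors. Applying $z-px-\theta_0y$ to the first equation of (4.2) gives
$$d_wy_+(\theta_+-\theta_0)=d_{w'}y_-(\theta_--\theta_0).$$
So $\theta_+-\theta_0$ and $\theta_--\theta_0$ have the same sign. By (4.4), the factor at $\sigma$ is therefore $|w|/|w^*|$. Applying $y$ to the same equation gives
$$ay_0=d_{w'}y_--d_wy_+=d_wy_+\big(|w'|/|w|-1\big).$$
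Thus $|w^*|=\max(|w|,|w'|)$, and the contribution is $\mathrm{wt}_p(\gamma)$. This proves Theorem 4.1. ∎

### 4.5. Proof of Theorem B

**Lemma 4.2.** *If the $1$-skeleton of $\Delta$ contains the horizontal circles $z/y=i/k$ for $0\le i\le k$, then $N^{\rm orb}(Y)\ge k+2$.*

*Proof.* All weights are positive, so it suffices to consider $p=0$. Call an edge of a triangle $\sigma$ *incoming* if $(1,0)$ points strictly across it into $\sigma$. The heights of the incoming edges sum to the vertical extent $|\sigma|$ of the triangle. If a gallery enters $\sigma$ through $w$ and leaves through $w'$, then $|\sigma|=\max(|w|,|w'|)$.

Independently for each triangle $\sigma$, choose an incoming edge $w$ with probability $|w|/|\sigma|$. Send $\sigma$ to the triangle on the other side of $w$. Incoming edges are not horizontal, so this random map preserves each of the $k$ bands between consecutive circles. It therefore has at least $k$ periodic orbits.

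A periodic orbit, read backwards, is a closed sequence of distinct triangles. It traces a simple closed curve that crosses the segments $x/y=j$ only in the positive direction. So it goes around the annulus either once or not at all.

In the second case it crosses none of these segments. The construction of §4.3 would then give a nonzero effective curve contracted by $\varphi$, of degree zero on the $D_\rho$, $S_0$ and $S_\infty$. This contradicts the projectivity of $Y$. Hence every periodic orbit is a $0$-gallery.

A gallery with distinct triangles is a periodic orbit with probability $\prod_\sigma|w|/|\sigma|$, which is its weight. Taking expectations gives $\sum_\gamma\mathrm{wt}_0(\gamma)\ge k$. ∎

The hypothesis of Lemma 4.2 is preserved by refinement. It remains to achieve it starting from an arbitrary $Y_0$. We use the following standard argument (compare [DP]).

Fix $i$ and put $l=kz-iy$, an integer-valued function on the vertices of $\Delta$. Call an edge *bad* if $l$ has strictly opposite signs at its ends. Its *size* is the absolute difference of the two values.

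Blow up the stratum of a bad edge of maximal size. The value of $l$ at the new vertex is the sum of its values at the two ends, and so lies strictly between them. Every neighbour of the new vertex either is one of those ends or was adjacent to both. It follows that each new bad edge has size strictly below the maximum.

Repeating this removes all bad edges, and the circle $l=0$ then lies in the $1$-skeleton. Doing so for each $i$ produces the required $Y_1$. Theorem B follows. ∎
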